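# Sharp smoothing and the exact Lebesgue threshold for generalized Forchheimer gas flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celik, Hoang and Kieu proved a priori maximum estimates for generalized Forchheimer flows with prescribed volumetric flux, assuming high integrability of the initial data. We determine exactly which Lebesgue spaces of finite-mass data give local solutions that are bounded at positive times, endpoints included. In those spaces we construct solutions and prove an explicit smoothing estimate. Both the estimate and the existence time are optimal. The main step is an estimate under a Morrey condition imposed only at the boundary.

## 1. Introduction

### 1.1 The problem

Let $U\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain, with boundary $\Gamma$, outer normal $\nu$ and surface measure $\sigma$. Let $0<\lambda\le1$ and
$$g(s)=\sum_{i=0}^Na_is^{\alpha_i},\qquad N\ge1,\quad a_i>0,\quad 0=\alpha_0<\dots<\alpha_N .$$
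Let $\Psi$ be the inverse of $s\mapsto sg(s)$, and put $A(\xi)=\Psi(|\xi|)\xi/|\xi|$. This is the field $K(|\xi|)\xi$ of [1]. The pseudo-pressure $u\ge0$ solves
$$\partial_tu^\lambda=\nabla\cdot A(\nabla u)\ \text{ in }U,\qquad A(\nabla u)\cdot\nu+\varphi u^\lambda=0\ \text{ on }\Gamma,\qquad u(0)=u_0. \tag{P}$$
Throughout, $\varphi=\varphi(x,t)$ is bounded and measurable, and $\Phi\ge1$ is a constant with $\varphi\ge-\Phi$. The density is proportional to $u^\lambda$, so finite mass means $u_0\in L^\lambda(U)$. Put
$$p=1+\frac1{1+\alpha_N}\in(1,2),\qquad d=\lambda+1-p,\qquad r_c=\frac{nd}{p-1},\qquad \gamma=\frac{p-1}{d}.$$
In the notation of [1], $p=2-a$, $d=a-\delta$ and $r_c=n\mu_0$. As in [1], we treat the supercritical case $d>0$.

Write $V=W^{1,p}(U)$, $p'=p/(p-1)$, $U_\rho(x)=U\cap B_\rho(x)$, and $\|u\|_r=(\int_U|u|^r)^{1/r}$ for all $r>0$. Unless stated otherwise, constants depend only on $U,g,\lambda$ and the Lebesgue exponent in use.

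**Definition.** A *bounded flow* on a compact interval $I$, with flux $h\in L^\infty(\Gamma\times I)$, is a bounded function $0\le u\in L^p(I;V)$, defined for every $t\in I$, such that
$$\int_U\big(u^\lambda(t)-u^\lambda(s)\big)\psi+\int_s^t\!\!\int_UA(\nabla u)\cdot\nabla\psi=\int_s^t\!\!\int_\Gamma h\psi \tag{1}$$
for all $\psi\in V$ and all $s<t$ in $I$. It is a *$\Phi$-flow* if $h\le\Phi u^\lambda$.

A *solution* of (P) on $(0,T)$ is a bounded flow with $h=-\varphi u^\lambda$ on each compact subinterval, such that $u^\lambda(t)\to u_0^\lambda$ in $L^1(U)$ as $t\to0$.

### 1.2 Previous results

For $C^1$ domains, Celik, Hoang and Kieu [1, Theorems 6.6 and 6.8] bound $\|u(t)\|_\infty$ by the space-time $L^\beta$ norm of $u$ and, for short times, by $\|u_0\|_\beta$. They require
$$\beta=\alpha+\frac{\alpha d}{(p-1)\alpha-nd},\qquad \alpha>\max\Big\{1+\lambda,\ \frac{nd}{p}\Big(1+\frac{2+\sqrt{p(2+1/n)-1}}{p-1}\Big)\Big\}. \tag{2}$$
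The exponents in their bounds are given by infinite products and series. They also bound $\|u(t)\|_r$ for short times when $r>r_c$ and $r\ge1+\lambda$ [1, Theorem 3.3].

The sequel [2] allows gravity, sources and more general fluxes. Its estimates of Lebesgue norms require an exponent above $r_c$ and at least $\max\{2,n(2-p)/(p-1)\}$. The estimates in both papers are a priori. Kieu [3] proves existence for the Dirichlet problem. To my knowledge, (2) is the best published condition for maximum estimates for (P).

Optimal solvability theories are known for related problems: the heat equation with a power boundary flux [4, 5], and the porous medium equation with an interior source [6]. They suggested the form of Theorem B below, but they do not cover (P).

### 1.3 New results

For $r>0$ put $\mu=p-1-nd/r$. Thus $\mu>0$ exactly when $r>r_c$.

**Theorem A (exact threshold).** Let $\lambda\le r<\infty$.

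(i) Suppose $r>r_c$, or $r=r_c>\lambda$. Let $0\le u_0\in L^r(U)$ and $D=1+\|u_0\|_r$. There is $T>0$ such that (P) has a solution on $(0,T)$ with
$$\|u(t)\|_\infty\le C\,\big(D^{pr}\,t^{-n}\big)^{\frac1{pr-nd}},\qquad 0<t<T. \tag{3}$$
Every bounded solution obeys (3) for as long as it exists within $(0,T)$. If $r>r_c$, one may take
$$T=c\,\Phi^{-1}(\Phi D^d)^{-1/\mu}. \tag{4}$$
If $r=r_c$, then $T$ depends on the data only through $\Phi$ and the modulus of integrability of $u_0^r$.

(ii) In all other cases, that is, if $r<r_c$ or $r=r_c=\lambda$, there is $0\le u_0\in L^r(U)$ for which (P) with $\varphi\equiv-1$ has no solution on any time interval.

(iii) The estimate (3) and the time (4) are optimal up to constants, in the following sense.

- For every $D\ge2$ and every sufficiently small $t$, some bounded datum makes every solution satisfy the reverse of (3) at time $t$, with $c$ in place of $C$.
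- For $r>r_c$ and $\varphi\equiv-\Phi$, there are bounded data with arbitrarily large $D$ for which no solution exists beyond time $C\Phi^{-1}(\Phi D^d)^{-1/\mu}$.

The constant in (3) does not depend on $\varphi$. For $n=3$, the requirements on $u_0\in L^r$ compare as follows.

| Fluid and Forchheimer law | $\lambda$ | $p$ | Threshold in (2) | Exact range |
|---|---|---|---|---|
| Slightly compressible, two-term | $1$ | $3/2$ | $\approx9.74$ | $r\ge3$ |
| Diatomic gas, three-term | $5/12$ | $4/3$ | $\approx2.52$ | $r\ge3/4$ |
| Monatomic gas, three-term | $3/8$ | $4/3$ | $\approx1.55$ | $r>3/8$ |

The exponent $r_c$ reflects concentration at the boundary only. To state this, define
$$[u]_{r,R}=\sup_{x\in\Gamma,\ 0<\rho\le R}\ \rho^{p-1}\Big(\rho^{-n}\int_{U_\rho(x)}(1+u)^r\Big)^{d/r}.$$

**Theorem B (boundary Morrey data).** Let $r>\max\{\lambda,nd/p\}$. There is $\varepsilon>0$ with the following property. Suppose $0\le u_0\in L^r(U)$, $0<R\le1$ and $\Phi[u_0]_{r,R}\le\varepsilon$. Then (P) has a solution on $(0,T)$, where $T=\varepsilon R/(4\Phi)$, and
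$$\|1+u(t)\|_{L^\infty(U_\rho(x))}\le C\Big(t^{-n}\Big(\int_{U_{4\rho}(x)}(1+u_0)^r\Big)^p\Big)^{\frac1{pr-nd}}+C\Big(\frac t{\rho^p}\Big)^{1/d} \tag{5}$$
for all $x\in\overline U$, $\rho\le R/4$ and $0<t<T$. Every bounded solution obeys the same estimate.

Moreover, let $r_c>\lambda$, $x_0\in\Gamma$, $\varphi\equiv-\Phi$ and $u_0=\kappa\Phi^{-1/d}|x-x_0|^{-\gamma}$. Then (P) has a local solution if $\kappa\le c$, and has none if $\kappa\ge C$.

The last theorem has no restriction on time. Its first part improves [1, Theorem 6.6].

**Theorem C.** Let $u$ be a $\Phi$-flow on $[0,t]$, or a solution of (P) existing beyond time $t$.

(i) If $\beta>\beta_c:=(n+1)d/(p-1)$ and $Y=\int_0^t\int_Uu^\beta$, then
$$\|u(t)\|_\infty\le C\max\Big\{Y^{\frac1{\beta+d+n+p}},\ \big(\Phi^{\frac{n+p}{p-1}}Y\big)^{\frac1{\beta-\beta_c}},\ \big(t^{-\frac{n+p}p}Y\big)^{\frac1{\beta-nd/p}}\Big\}. \tag{6}$$
On a cube, no bound in terms of $Y,\Phi,t$ that is locally uniform in $t>0$ holds for $\beta<\beta_c$.

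(ii) If $r>r_c$ and $D=1+\sup_{s\le t}\|u(s)\|_r$, then
$$\|u(t)\|_\infty\le C\big(D^{pr}t^{-n}\big)^{\frac1{pr-nd}}+C\big(\Phi^{n/r}D^{p-1}\big)^{1/\mu}. \tag{7}$$

We do not claim uniqueness, and we do not treat the additional terms of [2].

**Sources of the methods.** We use De Giorgi iteration in intrinsic cylinders [7]. Estimate (5) has the form of the interior smoothing estimates for fast diffusion [7, 8]. Lemma 5 uses Maz'ya's truncation method, in the spirit of [9]. Lemma 7 follows Boccardo and Gallouët [10]. The chain rule and the time discretization follow Alt and Luckhaus [11]. Subsolutions are a standard way to prove boundary blow-up for homogeneous operators; see, for example, [12].

## 2. Preliminaries

The form of $g$ gives
$$c_0\min\{s,s^{p-1}\}\le\Psi(s)\le c_1s^{p-1},\qquad s\Psi'(s)\ge(p-1)\Psi(s). \tag{8}$$
Hence
$$A(\xi)\cdot\xi\ge c_0(|\xi|^p-1),\qquad|A(\xi)|\le c_1|\xi|^{p-1}. \tag{9}$$
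The Jacobian of $A$ is symmetric, with eigenvalues $\Psi'(|\xi|)$ and $\Psi(|\xi|)/|\xi|$. Therefore
$$(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge c(1+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2. \tag{10}$$

We use the Sobolev embedding $V\subset L^{np/(n-p)}(U)$ and the trace inequalities
$$\int_\Gamma|f|\le C\int_U(|\nabla f|+|f|),\qquad\int_\Gamma|f|^p\le C\|f\|_p^{p-1}\|f\|_V. \tag{11}$$
We also use three standard facts about Lipschitz domains. They hold for some $\Lambda\ge1$ and all $0<\rho\le1$.

- We have $|U_\rho(x)|\ge2\omega_0\rho^n$ for $x\in\overline U$, with a fixed $\omega_0>0$. Also $\sigma(\Gamma\cap B_\rho(x))\ge c\rho^{n-1}$ for $x\in\Gamma$.
- For $x_0\in\Gamma$ there is $x_1$ with $\operatorname{dist}(x_1,U)=\rho$ and $|x_1-x_0|\le\Lambda\rho$.
- If $x\in\Gamma$ and $f\in V$ vanishes on a subset of $U_\rho(x)$ of measure at least $\omega\rho^n$, then
$$\int_{\Gamma\cap B_\rho(x)}|f|^p\le C_\omega\,\rho^{p-1}\int_{U_{\Lambda\rho}(x)}|\nabla f|^p. \tag{12}$$

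For small $\rho$, (12) follows from the scaled trace and Poincaré inequalities in a boundary chart. For the other radii, enlarge $\Lambda$ and use the global inequalities.

**Lemma 1 (chain rule).** Let $u$ satisfy the definition of a bounded flow, with $A(\nabla u)$ replaced by some $\chi\in L^{p'}(U\times I)^n$. Then $u^\lambda\in C(I;L^1(U))$.

Let $f(x,t,z)$ be Lipschitz for bounded $z\geq 0$, and either nondecreasing or nonincreasing in $z$. Suppose that $F(x,t,z)=\int_0^zf(x,t,y)\,d(y^\lambda)$ has a continuous derivative $\partial_tF$. Then for all $s<t$ in $I$,
$$\Big[\int_UF(u)\Big]_s^t+\int_s^t\!\!\int_U\chi\cdot\nabla\big(f(u)\big)=\int_s^t\!\!\int_\Gamma hf(u)+\int_s^t\!\!\int_U(\partial_tF)(u). \tag{13}$$

We call (13) *testing with $f(u)$*.

*Proof.* We may assume that $f$ is nondecreasing. Then $F$ is convex in $z^\lambda$, so
$$f(\tau,u(\tau))\big(u^\lambda(\tau\pm\epsilon)-u^\lambda(\tau)\big)\le F(\tau,u(\tau\pm\epsilon))-F(\tau,u(\tau)).$$
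Integrate over $U$ and evaluate the left side by (1) with $\psi=f(\tau,u(\tau))$. Divide by $\epsilon$, integrate in $\tau$, and let $\epsilon\to0$. The two signs give the two inequalities in (13), for almost all $s<t$.

Taking $f=z$, we see that $J(t)=\frac\lambda{\lambda+1}\int_Uu^{\lambda+1}(t)$ agrees almost everywhere with a continuous function $j$. By (1), $u^\lambda$ is weakly continuous in $L^{1+1/\lambda}$, so $J\le j$ everywhere.

Convexity also gives $J(t)\ge J(s)+\int_Uu(s)(u^\lambda(t)-u^\lambda(s))$. Average this over $s$ in an interval $I_\epsilon$ of length $\epsilon$ with endpoint $t$. The average of the last term is at most
$$\|u\|_{L^p(I_\epsilon;V)}\|\partial_tu^\lambda\|_{L^{p'}(I_\epsilon;V^*)}$$
in absolute value, and this tends to zero. So $J=j$ everywhere. Weak continuity and continuity of the norm give strong continuity. Thus (13) extends to all $s<t$. ∎

## 3. Maximum estimates

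In this section $u$ is a $\Phi$-flow on $[0,t]$. For $y\in U$, $s\le t$ and $M,\varrho>0$, put
$$\tau=M^d\varrho^p,\qquad Q=U_\varrho(y)\times(s-\tau,s).$$
Call $\varrho$ a *good radius at $(y,s)$ for the level $M$* if:

- **(G1)** $\varrho\le\min\{1,M\}$ and $\tau\le s$;
- **(G2)** $B_\varrho(y)\cap\Gamma=\emptyset$ or $\Phi M^d\varrho^{p-1}\le1$;
- **(G3)** $|Q\cap\{u>M/2\}|\le\eta\varrho^n\tau$.

The constant $\eta$ is fixed by the next lemma.

**Lemma 2.** There is $\eta>0$ such that, if $\varrho$ is good and $u\le2M$ in $Q$, then $u(s)\le M$ in $U_{\varrho/2}(y)$.

*Proof.* Put $k_j=M(1-2^{-j-1})$, $\theta_j=(1+2^{-j})/2$, and
$$Q_j=U_{\theta_j\varrho}(y)\times(s-\theta_j\tau,s),\qquad E_j=Q_j\cap\{u>k_j\}.$$
Take a smooth cutoff $\zeta$ equal to $1$ on $Q_{j+1}$, vanishing outside $B_{\theta_j\varrho}(y)$ and before time $s-\theta_j\tau$, with $|\nabla\zeta|\le C2^j/\varrho$ and $|\zeta_t|\le C2^j/\tau$.

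Test with $w\zeta^p$, where $w=(u-k_j)_+$. The primitive $F(u)$ is comparable to $M^{\lambda-1}w^2\zeta^p$. Note that $M^{\lambda+1}/\tau=(M/\varrho)^p\ge1$.

If there is a boundary term, (G2) gives $\Phi M^\lambda\le(M/\varrho)^{p-1}$. By (11) and Young's inequality, that term is at most
$$C\Big(\frac M\varrho\Big)^{p-1}\iint_{E_j}\Big(|\nabla w|\zeta^p+2^j\frac M\varrho\Big)\le\frac{c_0}4\iint|\nabla w|^p\zeta^p+C2^j\Big(\frac M\varrho\Big)^p|E_j|.$$
Using (9) and Young's inequality for the other terms, we obtain
$$M^{\lambda-1}\sup_{s'\le s}\int_Uw^2\zeta^p+\int_{s-\tau}^s\|w\zeta\|_V^p\le C4^j(M/\varrho)^p|E_j|.$$

On $E_{j+1}$ we have $\zeta=1$ and $w\ge2^{-j-2}M$. By Chebyshev's and Sobolev's inequalities, the time slices of $E_{j+1}$ satisfy
$$\sup_{s'}|E_{j+1}(s')|\le C16^j\frac{|E_j|}\tau,\qquad\int|E_{j+1}(s')|^{1-p/n}ds'\le C16^j\frac{|E_j|}{\varrho^p}.$$
Hence $Y_j=|E_j|/(\varrho^n\tau)$ obeys $Y_{j+1}\le(C16^jY_j)^{1+p/n}$. If $Y_0\le\eta$ and $\eta$ is small, then $Y_j\to0$. So $u\le M$ on $U_{\varrho/2}(y)\times(s-\tau/2,s)$, and continuity in time gives the claim. ∎

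**Lemma 3.** Let $x\in\overline U$, let $\rho,M,\rho_j>0$, and put $M_j=2^jM$. Suppose $\sum_{j\ge0}M_j^d\rho_j^p\le t$, and define
$$P_j=U_{\rho+\sum_{i<j}\rho_i}(x)\times\Big[t-\sum_{i<j}M_i^d\rho_i^p,\ t\Big].$$
Suppose that, for each $j$, every point of $P_j$ has a good radius $\varrho\le\rho_j$ for the level $M_j$. Then $u(t)\le M$ in $U_\rho(x)$.

*Proof.* Since $u$ is bounded, $u\le M_j$ on $P_j$ for large $j$. The cylinders attached to points of $P_j$ lie in $P_{j+1}$. So if $u\le M_{j+1}=2M_j$ on $P_{j+1}$, Lemma 2 gives $u\le M_j$ on every time slice of $P_j$. Descend to $j=0$. ∎

**Proof of (6).** It suffices to treat $\Phi$-flows. For a solution, start at a positive time and let that time tend to $0$. The same remark applies to (7).

Given $M>0$, put
$$R=\min\big\{M,\ (\Phi M^d)^{-1/(p-1)},\ ((1-2^{-1/\gamma})tM^{-d})^{1/p}\big\},\qquad\rho_j=2^{-j/\gamma}R.$$
Then $R\le1$, $\Phi M_j^d\rho_j^{p-1}\le1$ and $\sum M_j^d\rho_j^p\le t$. Moreover,
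$$M_j^{\beta+d}\rho_j^{n+p}=2^{j(\beta-\beta_c)}M^{\beta+d}R^{n+p}.$$
By Chebyshev's inequality, $\rho_j$ is good for the level $M_j$ throughout $P_j$ as soon as $2^\beta Y\le\eta M^{\beta+d}R^{n+p}$. This holds whenever $M$ exceeds the right side of (6). Apply Lemma 3 with $\rho>\operatorname{diam}U$. ∎

We next use the hypothesis
$$\Phi[u(s)]_{r,R}\le\varepsilon_1\quad\text{for }0\le s\le t,\qquad\text{where }0<R\le1. \tag{14}$$

**Lemma 4.** Let $r>nd/p$, and assume (14) with $\varepsilon_1\le 1$ sufficiently small. Let $x\in\overline U$, $\rho\le R/2$ and $S=\sup_{s\le t}\int_{U_{2\rho}(x)}(1+u(s))^r$. Then
$$\|1+u(t)\|_{L^\infty(U_\rho(x))}\le C(S^pt^{-n})^{\frac1{pr-nd}}+C(S\rho^{-n})^{1/r}.$$

*Proof.* Let $M$ be the right side with a large constant. Since $S\ge c\rho^n$, we have $M\ge1$. Define $\rho_j$ by $\eta\rho_j^n=S(M_j/2)^{-r}$. As $r>nd/p$, summing geometric series gives
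$$\sum\rho_j\le C(SM^{-r})^{1/n}\le\rho,\qquad\sum M_j^d\rho_j^p\le CS^{p/n}M^{d-pr/n}\le t.$$

For $(y,s)\in P_j$ choose
$$\varrho=\min\Big\{\rho_j,\ \max\big\{\operatorname{dist}(y,\Gamma),\ (\Phi M_j^d)^{-1/(p-1)}\big\}\Big\}.$$
Conditions (G1) and (G2) hold. If $\varrho=\rho_j$, then (G3) follows from Chebyshev's inequality and the definition of $S$.

Otherwise $\Phi M_j^d\varrho^{p-1}\ge1$, and $B_\varrho(y)\subset B_{2\varrho}(y')$ for some $y'\in\Gamma$, with $2\varrho\le R$. By (14), at each time,
$$\int_{U_\varrho(y)}u^r\le(2\varrho)^n\Big(\frac{\varepsilon_1}{\Phi\varrho^{p-1}}\Big)^{r/d}\le(2\varrho)^n\varepsilon_1^{r/d}M_j^r.$$
This gives (G3) if $2^{n+r}\varepsilon_1^{r/d}\le\eta$. Lemma 3 now yields $1+u(t)\le2M$ in $U_\rho(x)$. ∎

**Proof of (7).** For $r>r_c$ there is $C_1\ge1$ such that
$$[u]_{r,R}\le C_1R^\mu(1+\|u\|_r)^d. \tag{15}$$
Apply Lemma 4 with $R=(\varepsilon_1/(C_1\Phi D^d))^{1/\mu}$ and $\rho=R/2$. The result is (7), because $DR^{-n/r}=C(\Phi^{n/r}D^{p-1})^{1/\mu}$. ∎

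## 4. Propagation of the boundary Morrey condition

**Lemma 5 (trace inequality).** Let $q>p$, $0<R\le1$ and $0\le z\in V$. Suppose that
$$\rho^{p-1}\Big(\rho^{-n}\int_{U_\rho(x)}z^q\Big)^{(q-p)/q}\le\mathcal N\qquad\text{for all }x\in\Gamma,\ \rho\le R.$$
Then
$$\int_\Gamma z^q\le C\mathcal N\int_U(|\nabla z|^p+R^{-p}z^p).$$

*Proof.* For $k>0$ define $\rho_k$ by $\mathcal N\rho_k^{1-p}=(\omega_0k^q)^{(q-p)/q}$. Define $k_0$ by $\rho_{k_0}=R$.

For $k\ge k_0$ and $x\in\Gamma$, Chebyshev's inequality gives $|U_{\rho_k}(x)\cap\{z>k\}|\le\omega_0\rho_k^n$. So (12) applies to $\min\{(z-k)_+,k\}$ with $\omega=\omega_0$. Cover $\Gamma$ by such balls, with boundedly overlapping $\Lambda$-dilates. This gives
$$k^q\sigma(\{z\ge2k\})\le Ck^{q-p}\rho_k^{p-1}\int_{\{k<z<2k\}}|\nabla z|^p=C\mathcal N\int_{\{k<z<2k\}}|\nabla z|^p.$$
Summing over $k=2^jk_0$ controls the part of $\Gamma$ where $z\ge2k_0$.

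The remaining part contributes at most $(2k_0)^{q-p}\int_\Gamma z^p=C\mathcal NR^{1-p}\int_\Gamma z^p$. Now use (11) and Young's inequality. ∎

For the rest of this section, let $r>\max\{\lambda,nd/p\}$ and
$$v=1+u,\qquad v_0=1+u(0),\qquad w=v^{(r-d)/p},\qquad q=\frac{pr}{r-d}.$$
Then $w^q=v^r$ and $(q-p)/q=d/r$. Also $|\nabla w|^p$ is a constant multiple of $v^{r-\lambda-1}|\nabla u|^p$.

**Lemma 6.** Let $u$ be a $\Phi$-flow on $[0,t]$ satisfying (14), with $\varepsilon_1$ sufficiently small. For $x\in\overline U$ and $\rho\le R$,
$$E(\rho):=\sup_{s\le t}\int_{U_\rho(x)}v^r+\int_0^t\!\!\int_{U_\rho(x)}|\nabla w|^p\le C\int_{U_{2\rho}(x)}v_0^r+C\rho^n\Big(\frac t{\rho^p}\Big)^{r/d}. \tag{16}$$

*Proof.* Let $\rho\le\varrho<\varrho'\le2\rho$ and $\delta=\varrho'-\varrho$. Take a spatial cutoff $\zeta$ equal to $1$ on $B_\varrho(x)$, supported in $B_{\varrho'}(x)$, with $|\nabla\zeta|\le2/\delta$. Test with $v^{r-\lambda}\zeta^q$. The primitive satisfies
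$$\tfrac\lambda r(v^r-1)\zeta^q\le F(u)\le v^r\zeta^q.$$
Using (9), Young's inequality and $v^{r-\lambda-1}\le w^p$, we get
$$E(\varrho)\le C\int_{U_{2\rho}(x)}v_0^r+C\delta^{-p}\int_0^t\!\!\int_{U_{\varrho'}(x)}w^p+C\Phi\int_0^t\!\!\int_\Gamma(w\zeta)^q.$$

Apply Lemma 5 to $z=w\zeta$ with $\mathcal N=\varepsilon_1/\Phi$. Since $\delta\le R$, the last term is at most $C\varepsilon_1E(\varrho')$ plus a multiple of the middle term. By Hölder's inequality, the middle term is at most $C\delta^{-p}t\rho^{nd/r}E(\varrho')^{1-d/r}$. For small $\varepsilon_1$, Young's inequality gives
$$E(\varrho)\le\tfrac12E(\varrho')+C\int_{U_{2\rho}(x)}v_0^r+C\rho^nt^{r/d}(\varrho'-\varrho)^{-pr/d}.$$
Iterate along $\varrho_j=(2-b^j)\rho$, where $b<1$ is chosen with $b^{pr/d}>1/2$. Since $E(2\rho)<\infty$, this proves (16). ∎

Fix $\varepsilon_1$ so that Lemmas 4 and 6 both hold.

**Proof of (5) for $\Phi$-flows.** Let $u$ be a $\Phi$-flow on $[0,T']$, where $T'\le T=\varepsilon R/(4\Phi)$ and $\Phi[u(0)]_{r,R}\le\varepsilon<\varepsilon_1$.

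The function $t\mapsto[u(t)]_{r,R/2}$ is continuous. Indeed, $v^r\in C([0,T'];L^1)$, and small radii contribute uniformly little because $u$ is bounded. Let $t_1\le T'$ be maximal with $\Phi[u(t)]_{r,R/2}\le\varepsilon_1$ on $[0,t_1]$. Then Lemmas 4 and 6 apply on $[0,t_1]$, with $R/2$ in place of $R$.

For $0<t\le t_1$, $x\in\overline U$ and $\rho\le R/4$, put
$$X=\Big(\rho^{-n}\int_{U_{4\rho}(x)}v_0^r\Big)^{1/r},\qquad Z=\Big(\frac t{\rho^p}\Big)^{1/d},\qquad\theta=\frac{pr}{pr-nd}>1.$$
By (16), the quantity $S$ of Lemma 4 satisfies $(S\rho^{-n})^{1/r}\le C(X+Z)$. So
$$\|v(t)\|_{L^\infty(U_\rho(x))}\le C(X+Z)^\theta Z^{1-\theta}+C(X+Z)\le C(X^\theta Z^{1-\theta}+Z).$$
This is (5), for $t\le t_1$.

It remains to show that $t_1=T'$. Let $x\in\Gamma$, $0<t\le t_1$ and $\rho_t=\Phi t/\varepsilon\le R/4$. For $\rho_t\le\rho\le R/2$, (16) gives
$$\Phi\rho^{p-1}\Big(\rho^{-n}\int_{U_\rho(x)}v^r(t)\Big)^{d/r}\le C\varepsilon+C\frac{\Phi t}\rho\le C\varepsilon.$$
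At the radius $\rho_t$ we have $Z^d=\varepsilon/(\Phi\rho_t^{p-1})$, and the hypothesis on $u(0)$ gives $X\le CZ$. So $v(t)\le CZ$ on $U_{\rho_t}(x)$. The same bound $C\varepsilon$ therefore holds for $\rho<\rho_t$.

Thus $\Phi[u(t)]_{r,R/2}\le C\varepsilon$ on $[0,t_1]$. Choose $\varepsilon$ with $C\varepsilon\le\varepsilon_1/2$. Then continuity forces $t_1=T'$. ∎

We also need a bound on the inflow. Cover $U$ by balls of radius $R/2$, use (16), and apply Lemma 5 to $w$. This bounds $\int_0^{T'}\int_\Gamma v^r$. By Hölder's inequality,
$$\int_0^t\!\!\int_\Gamma u^\lambda\le C't^{1-\lambda/r},\qquad t\le T', \tag{17}$$
where $C'$ also depends on $R$ and on an upper bound for $\|u(0)\|_r$.

**Proof of (3) for $\Phi$-flows when $r>\lambda$.** If $r>r_c$, use (15) and take $R=(\varepsilon/(C_1\Phi D^d))^{1/\mu}$. Then $T=\varepsilon R/(4\Phi)=\frac{C_1}4D^dR^{p-nd/r}$ has the form (4). For $t\le T$,
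$$(tR^{-p})^{1/d}\le CDR^{-n/r}\le C(D^{pr}t^{-n})^{\frac1{pr-nd}}.$$
So (5) with $\rho=R/4$ gives (3).

If $r=r_c$, then $[u_0]_{r,R}=\sup_{x\in\Gamma}(\int_{U_R(x)}(1+u_0)^r)^{d/r}$, which tends to $0$ with $R$. Choose $R$ with $\Phi[u_0]_{r,R}\le\varepsilon$, and take $T=\min\{\varepsilon R/(4\Phi),R^p\}$. Again (5) gives (3). ∎

## 5. Data of finite mass

**Lemma 7.** Let $u$ be a bounded flow on $[0,t]$, $t\le1$. Let $m\ge1$ satisfy $\int_Uu^\lambda(0)+\int_0^t\int_\Gamma h^+\le m$. Then $\int_Uu^\lambda(s)\le m$ for $s\le t$. For $k\ge1$ and $f_k=\min\{(u-k)_+,k\}$,
$$\iint_{\{u<2k\}}|\nabla u|^p+\int_0^t\|f_k\|_V^p\le Ckm,\qquad\iint f_k^p\le Ckm\min\big\{tk^{-d},(mk^{-\lambda})^{p/n}\big\}. \tag{18}$$

*Proof.* The mass bound is (1) with $\psi=1$. It gives $|\{u(s)>k\}|\le mk^{-\lambda}$, and hence
$$\iint f_k^p\le tmk^{p-\lambda}=km\,tk^{-d}\le km.$$
Now test with $\min\{u,2k\}$, for which $0\le F(u)\le2ku^\lambda$. This gives $\iint_{\{u<2k\}}A(\nabla u)\cdot\nabla u\le2km$, and the first inequality in (18) follows from (9). Finally, Hölder's and Sobolev's inequalities give $\|f_k\|_p^p\le C(mk^{-\lambda})^{p/n}\|f_k\|_V^p$. ∎

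**Proof of (3) for $\Phi$-flows when $r=\lambda>r_c$.** Put $\mathcal I(t)=\Phi\int_0^t\int_\Gamma u^\lambda$. As long as $\mathcal I(t)\le D^\lambda$ and $t\le1$, Lemma 7 applies with $m=2D^\lambda$. By (11), Hölder's inequality and (18),
$$k^\lambda\int_0^t\sigma(\{u\ge2k\})\le k^{\lambda-p}\int_0^t\!\!\int_\Gamma f_k^p\le CD^\lambda\min\big\{t^{1/p'}k^{d/p},\ D^d(D/k)^{\lambda\mu/n}\big\}.$$
One entry of the minimum is an increasing power of $k$, and the other is a decreasing power. Where they meet, both equal $(D^dt^\mu)^{1/(1+\mu)}$, which is at least $t$.

Sum over $k=2^j$, $j\ge0$, and add the contribution $Ct$ of $\{u<2\}$. We obtain
$$\mathcal I(t)\le CD^\lambda\,\Phi\,(D^dt^\mu)^{\frac1{1+\mu}}. \tag{19}$$
If $c$ in (4) is small, the right side is at most $D^\lambda/2$ for $t\le T$. By continuity, (19) and $\int_Uu^\lambda(t)\le2D^\lambda$ hold up to time $T$. Now apply (7). For $t\le T$, its second term is bounded by a multiple of the first. ∎

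## 6. Existence

Let $u_0$ and $T$ be as in Theorem A(i) or Theorem B.

**Step 1: a truncated problem.** For $L\ge1$, choose a continuous function $b_L$ on $\mathbb R$ that vanishes outside $[0,2L]$, equals $z^\lambda$ on $[0,L]$, and satisfies $0\le b_L(z)\le z^\lambda$ for $z\ge0$. We construct a bounded flow $u_L$ on $[0,T]$ with flux $-\varphi b_L(u_L)$ and initial value $u^0=\min\{u_0,L\}$.

Let $\tau=T/j$, and let $\varphi^i$ be the average of $\varphi$ over $((i-1)\tau,i\tau)$. Let $W$ be the convex function with $\nabla W=A$ and $W(0)=0$. By the direct method, there is a minimizer $u^i\in V\cap L^{1+\lambda}$ of
$$z\mapsto\frac1\tau\int_U\Big(\frac{|z|^{1+\lambda}}{1+\lambda}-(u^{i-1})^\lambda z\Big)+\int_UW(\nabla z)+\int_\Gamma\varphi^i\int_0^zb_L.$$
Testing the Euler–Lagrange equation with $(u^i)_-$ and with $(u^i-2L)_+$ gives $0\le u^i\le2L$, by induction.

Let $u_j$ and $\varphi_j$ be the piecewise constant interpolants, with $u_j(0)=u^0$. Put $h_j=-\varphi_jb_L(u_j)$, and let $s_j,t_j$ denote $s,t$ rounded up to the grid. Then $u_j$ satisfies (1) with the time integrals taken over $(s_j,t_j)$. Testing with $u^i$ and using convexity gives
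$$\frac\lambda{\lambda+1}\Big[\int_Uu_j^{\lambda+1}\Big]_s^t+\int_{s_j}^{t_j}\!\!\int_UA(\nabla u_j)\cdot\nabla u_j\le\int_{s_j}^{t_j}\!\!\int_\Gamma h_ju_j. \tag{20}$$

**Step 2: compactness.** By (20), $u_j$ is bounded in $L^p(0,T;V)$. Hence $\|u_j^\lambda(t)-u_j^\lambda(s)\|_{V^*}$ is at most a constant, independent of $j$, times $(|t-s|+T/j)^{1/p}$. The embedding $L^\infty(U)\subset V^*$ is compact. So, along a subsequence, $u_j^\lambda$ converges in $V^*$ uniformly in time, $u_j\rightharpoonup u$ in $L^p(0,T;V)$, and $A(\nabla u_j)\rightharpoonup\chi$ in $L^{p'}$.

It follows that $\iint(u_j^\lambda-u^\lambda)(u_j-u)\to0$. Thus $u_j\to u$ in $L^p(U\times(0,T))$, and by (11) also in $L^p(\Gamma\times(0,T))$. Choose the representative of $u$ for which $u_j^\lambda(t)\to u^\lambda(t)$ in $V^*$ for every $t$. It satisfies (1), with $\chi$ in place of $A(\nabla u)$ and with $h=-\varphi b_L(u)$.

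Compare (20) with (13) for $f=z$. Along a further subsequence, for almost all $s<t$,
$$\limsup_j\int_{s_j}^{t_j}\!\!\int_UA(\nabla u_j)\cdot\nabla u_j\le\int_s^t\!\!\int_U\chi\cdot\nabla u.$$
By monotonicity, $\int_s^t\int_U(\chi-A(\Xi))\cdot(\nabla u-\Xi)\ge0$ for every vector field $\Xi\in L^p$. Minty's argument gives $\chi=A(\nabla u)$. This limit is $u_L$.

**Step 3: removing the truncation.** Each $u_L$ is a $\Phi$-flow with $u_L(0)\le u_0$. So it satisfies (3) or (5), respectively, uniformly in $L$.

On each interval $[s,T]$ with $s>0$, the functions $u_L$ are therefore uniformly bounded, and $b_L(u_L)=u_L^\lambda$ for large $L$. Lemma 1 supplies (20), without rounding, and Step 2 applies again. A diagonal subsequence converges to a function $u$ that is a bounded flow with flux $-\varphi u^\lambda$ on every $[s,T]$. It inherits the estimates.

**Step 4: the initial value.** Let $w\ge0$ be smooth on $\overline U$, and let $\epsilon>0$. Put $f(x,z)=\max\{-1,\min\{1,(z-w(x))/\epsilon\}\}$. Then
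$$|z^\lambda-w^\lambda|-\epsilon^\lambda\le\int_w^zf(x,y)\,d(y^\lambda)\le|z^\lambda-w^\lambda|.$$
By (9), $-A(\xi)\cdot(\xi-\nabla w)\le C(1+|\nabla w|^p)$. Testing with $f(u_L)$ therefore gives
$$\|u_L^\lambda(t)-w^\lambda\|_1\le\|u_L^\lambda(0)-w^\lambda\|_1+\epsilon^\lambda|U|+\frac{C_wt}\epsilon+\|\varphi\|_\infty\int_0^t\!\!\int_\Gamma u_L^\lambda.$$
By (17) or (19), the last term tends to $0$ with $t$, uniformly in $L$. Let $L\to\infty$, then $t\to0$, then $\epsilon\to0$, and finally $w^\lambda\to u_0^\lambda$ in $L^1$. This shows that $u^\lambda(t)\to u_0^\lambda$ in $L^1$.

Finally, any bounded solution is a $\Phi$-flow up to time $0$, by (13) with $f=z$. So it obeys the estimates too. This proves Theorem A(i) and the first part of Theorem B. ∎

## 7. Optimality

### 7.1 Blow-up at the boundary

**Proposition 8.** There is $C_*$ with the following property. Let $\varphi\equiv-\Phi$, $x_0\in\Gamma$, $R>0$ and $\Phi R^\lambda\le1$. If
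$$u_0\ge C_*\Phi^{-1/d}(R+|x-x_0|)^{-\gamma},$$
then (P) has no solution on $(0,T)$ for any $T>R/\Phi$.

*Proof.* **A subsolution.** Choose $x_1$ with $\operatorname{dist}(x_1,U)=R$ and $|x_1-x_0|\le\Lambda R$. Define $\kappa$ and $T_*$ by
$$c_1\gamma^{p-1}\kappa^{-d}=\Phi,\qquad T_*=\frac{\lambda R}{2(n-1)\Phi}<\frac R\Phi.$$
For a small constant $b\in(0,1)$ and $0\le t<T_*$, put
$$z=|x-x_1|-R+bR(1-t/T_*),\qquad w=\kappa e^{1-t/T_*}z^{-\gamma},\qquad\xi=|\nabla w|=\frac{\gamma w}z.$$
Then $c_1\xi^{p-1}=\Phi e^{-d(1-t/T_*)}w^\lambda$. By (8),
$$\Psi(\xi)\le\Phi w^\lambda\ \text{ everywhere},\qquad\Psi(\xi)\ge c\Phi w^\lambda\ \text{ where }\xi\ge1. \tag{21}$$
In particular, $A(\nabla w)\cdot\nu\le\Phi w^\lambda$ on $\Gamma$.

Since $(p-1)(\gamma+1)=\lambda\gamma$, (8) and (21) give
$$\nabla\cdot A(\nabla w)=\frac{\gamma+1}z\,\xi\Psi'(\xi)-\frac{n-1}{|x-x_1|}\Psi(\xi)\ge\frac{\lambda\gamma}z\Psi(\xi)-\frac{\lambda w^\lambda}{2T_*}.$$
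On the other hand,
$$\partial_tw^\lambda=\lambda w^\lambda\Big(\frac{\gamma bR}{T_*z}-\frac1{T_*}\Big).$$
So $\partial_tw^\lambda\le\nabla\cdot A(\nabla w)$ where $z\ge2\gamma bR$.

Where $z<2\gamma bR$, we have $\xi\ge c(\Phi b^\lambda R^\lambda)^{-1/d}\ge1$ for small $b$. Decreasing $b$ if necessary, (21) then gives $\Psi(\xi)\ge(bR/T_*)w^\lambda$. So the same differential inequality holds there.

At $t=0$ we have $z\ge b|x-x_1|\ge c(R+|x-x_0|)$. Thus $w(0)\le u_0$ if $C_*$ is large.

**Comparison.** Suppose that a solution $u$ exists beyond $T_*$. Fix $T'<T_*$. On $\overline U\times[0,T']$ the function $w$ is smooth and positive, and for the rest of this proof constants may depend on it. Put
$$\psi=(w-u)_+,\qquad H=\int_u^\infty(w-y)_+\,d(y^\lambda).$$
Then $H\ge c\psi^2$, and $\int_UH\to0$ as $t\to0$.

Test the equation for $u$ with $-\psi$. Add the inequality for $w$, multiplied by $\psi$ and integrated by parts. This gives
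$$\frac d{dt}\int_UH+\int_U(A(\nabla w)-A(\nabla u))\cdot\nabla\psi\le\Phi\int_\Gamma(w^\lambda-u^\lambda)\psi+\int_Uw_t\big[(w^\lambda-u^\lambda)_+-\lambda w^{\lambda-1}\psi\big].$$
The right side is at most $C\int_\Gamma\psi^2+C\int_U\psi^2$. By (11), this is at most $C\int_U(\psi|\nabla\psi|+\psi^2)$.

Since $\nabla w$ is bounded, (10) shows that the second term on the left is at least $c\int_U\min\{|\nabla\psi|^2,|\nabla\psi|^p\}$. Since $\psi$ is bounded and $p'>2$, Young's inequality gives
$$\psi|\nabla\psi|\le\epsilon\min\{|\nabla\psi|^2,|\nabla\psi|^p\}+C_\epsilon\psi^2.$$
Therefore $\frac d{dt}\int_UH\le C\int_UH$, and $H=0$ by Gronwall's lemma.

So $u\ge w$ for $t<T_*$. But $\sup_Uw(t)\to\infty$ as $t\to T_*$, contradicting the local boundedness of $u$. ∎

**Theorem A(ii) for $r<r_c$, and the end of Theorem B.** Let $r_c>\lambda$ and $u_0=\kappa\Phi^{-1/d}|x-x_0|^{-\gamma}$. This function lies in $L^r$ for every $r<n/\gamma=r_c$. If $\kappa\ge C_*$, Proposition 8 applies for all small $R$, so there is no solution.

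For small $\kappa$, fix $r$ with $\max\{\lambda,nd/p\}<r<r_c$. Then $\Phi[u_0]_{r,R}\le C\kappa^d+C\Phi R^{p-1}$. So the first part of Theorem B applies when $\kappa$ and $R$ are small. ∎

**Proof of Theorem A(iii).** Let $r>r_c$, and take $u_0$ equal to the lower bound in Proposition 8. For small $R$, the quantity $D$ is comparable to $(\Phi R^\mu)^{-1/d}$. Hence $D\to\infty$ as $R\to0$, and $R/\Phi\le C\Phi^{-1}(\Phi D^d)^{-1/\mu}$. This proves the claim about (4).

For (3), fix $x_2\in U$ and let $\rho$ be small. Take $u_0=M\mathbf 1_{B_{2\rho}(x_2)}$, with $M$ chosen so that $1+\|u_0\|_r=D$. Then $M$ is comparable to $D\rho^{-n/r}$. Test with $-(M-u)_+\zeta^p$, where $\zeta$ is a cutoff equal to $1$ on $B_\rho(x_2)$ and supported in $B_{2\rho}(x_2)$. By (9) and Young's inequality,
$$\int_U\zeta^p\int_{u(t)}^\infty(M-y)_+\,d(y^\lambda)\le Ct\rho^n(M/\rho)^p.$$
If $\|u(t)\|_\infty\le M/2$, the left side is at least $cM^{1+\lambda}\rho^n$. So $\|u(t)\|_\infty>M/2$ at $t=c'M^d\rho^p$, for a small constant $c'$. At this time $M$ is comparable to $(D^{pr}t^{-n})^{1/(pr-nd)}$. As $\rho\to0$, these times cover all sufficiently small $t$. ∎

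### 7.2 The endpoint $r=r_c=\lambda$

Here $nd=\lambda(p-1)$ and $\varphi\equiv-1$. Fix $x_0\in\Gamma$. The idea is that mass concentrated near $x_0$ draws in a fixed amount of new mass at every length scale.

Let $u$ be a solution with $\int_Uu_0^\lambda=1$. Choose $t_0\in(0,1]$ in its interval of existence with $\int_Uu^\lambda(t_0)\le2$. By (1) with $\psi=1$,
$$\int_0^{t_0}\!\!\int_\Gamma u^\lambda\le1. \tag{22}$$
Apply Lemma 7 on $[s,t_0]$ with $m=2$, and let $s\to0$. For $k\ge1$, on $U\times(0,t_0)$, this gives
$$\iint_{\{u<2k\}}|\nabla u|^p\le Ck,\qquad|\{u\ge k\}|\le Ck^{-\lambda-\lambda/n},\qquad\iint_{\{u\ge k\}}u^\lambda\le Ck^{-\lambda/n}. \tag{23}$$

**Lemma 9.** For each $\omega\in(0,1)$ there is $c_\omega\in(0,1/2)$, independent of $u$ and $t_0$, with the following property. If $R\le\min\{c_\omega,t_0\}$ and $\int_{U_R(x_0)}u_0^\lambda\ge\omega$, then
$$\int_0^{t_0}\sigma\big(\{u>c_\omega R^{-n/\lambda}\}\big)\,dt\ge c_\omega R^n.$$

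*Proof.* All balls are centred at $x_0$. Put $M=R^{-n/\lambda}$, so that $M^{p-1}R^{n+1}=R^p$. Let $Q=U_{2R}\times(0,\tau R)$ with $\tau\le1$.

*The mass stays near $x_0$.* For $L\ge1$, split $Q$ into $\{u<LM\}$ and the sets $\{k\le u<2k\}$ with $k=2^iLM$, $i\geq0$. Hölder's inequality and (23) give
$$\iint_Q|\nabla u|^{p-1}\le C(LM)^{1/p'}|Q|^{1/p}+C\sum_kk^{-\lambda/n}\le CR\big(L^{1/p'}\tau^{1/p}+L^{-\lambda/n}\big).$$
Use (1) with a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Choose $L$ large and then $\tau$ small, depending on $\omega$. We get $\int_{U_{2R}}u^\lambda(t)\ge\omega/2$ for $t\le\tau R$, and so $\iint_Qu^\lambda\ge\omega\tau R/2$.

The set $\{u\le bM\}$ contributes at most $Cb^\lambda\tau R$ to this integral. By (23), the set $\{u\ge L_1M\}$ contributes at most $CRL_1^{-\lambda/n}$. Choose $b$ small and $L_1$ large, so that these two contributions total at most $\omega\tau R/4$.

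From now on constants may depend on $\omega$. We have shown that $|Q\cap\{u>bM\}|\ge cR^{n+1}$. Hence there is a set $J\subset(0,R)$ with $|J|\ge cR$ such that
$$|U_{2R}\cap\{u(t)>bM\}|\ge cR^n\qquad\text{for }t\in J.$$

*The lower bound reaches $\Gamma$.* Test with $(1+u)^{1-p}\zeta^p$, where $\zeta$ is a cutoff equal to $1$ on $B_{2\Lambda R}$ and supported in $B_{4\Lambda R}$. The boundary term is nonnegative, and $0\le F(u)\le Cu^d\zeta^p$. By (9), Young's inequality, Hölder's inequality and the mass bound,
$$\int_0^R\!\!\int_{U_{2\Lambda R}}|\nabla\log(1+u)|^p\le C\int_{U_{4\Lambda R}}u^d(x,R)\,dx+CR^{n+1-p}\le CR^{n+1-p}.$$
So $\int_{U_{2\Lambda R}}|\nabla\log(1+u(t))|^p\le CR^{n-p}$ for all $t$ in a subset of $J$ of measure at least $|J|/2$.

For these times, apply (12) to $f=\big(\log\frac{bM}{1+u(t)}\big)_+$. This gives $\int_{\Gamma\cap B_{2R}}f^p\le CR^{n-1}$. Hence $f\le C$, that is, $1+u(t)\ge cM$, on at least half of $\Gamma\cap B_{2R}$. For small $R$ we have $cM-1>cM/2$, and the lemma follows. ∎

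**End of the proof of Theorem A(ii).** For $j\ge1$, let $\delta_j$ be the constant $c_\omega$ for $\omega=2^{-j}$. Put
$$R_j'=\min\{\delta_j,1/j\},\qquad R_j=R_j'\exp(-j\delta_j^{-1-\lambda}),\qquad u_0^\lambda=\sum_{j\ge1}2^{-j}\frac{\mathbf 1_{U_{R_j}(x_0)}}{|U_{R_j}(x_0)|}.$$
Then $\int_Uu_0^\lambda=1$. Suppose that a solution exists, and take $j\ge1/t_0$. Lemma 9 applies with $\omega=2^{-j}$ for every $R\in[R_j,R_j']$. The substitution $k=\delta_jR^{-n/\lambda}$ gives
$$\int_0^{t_0}\!\!\int_\Gamma u^\lambda=\lambda\int_0^\infty k^\lambda\int_0^{t_0}\sigma(\{u>k\})\,dt\,\frac{dk}k\ge n\delta_j^{1+\lambda}\log\frac{R_j'}{R_j}=nj.$$
This contradicts (22). ∎

### 7.3 The exponent $\beta_c$

Let $U=(0,1)^n$ and $\mathbf e=(1,\dots,1)/\sqrt n$. Define $G$ by
$$z=\int_{G(z)}^\infty\frac{ds}{s^\lambda g(s^\lambda)},$$
and extend $G$ by zero if it reaches zero. The integral converges at infinity because $d>0$, and $G(z)$ is comparable to $z^{-\gamma}$ as $z\to0$.

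The function $u=G(x\cdot\mathbf e+1-t)$ satisfies $A(\nabla u)=-u^\lambda\mathbf e$. So it solves (P) on $(0,1)$ with $\varphi=\mathbf e\cdot\nu$. We have $\int_0^1\int_Uu^\beta<\infty$ whenever $\beta\gamma<n+1$, that is, whenever $\beta<\beta_c$. But $\|u(t)\|_\infty\to\infty$ as $t\to1$. This completes the proof of Theorem C. ∎
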